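\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\levy}{L\'evy}
\newcommand{\dL}{d_{\mathrm L}}

\title{Exact Asymptotics for the Description Complexity\\ of Regular Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paes Leme, Sivan, Teng and Worah showed that it takes $\tilde\Theta(\eps^{-1/2})$ bits to describe a Myerson-regular distribution on $[0,1]$ within \levy\ distance $\eps$. We prove that the number of bits is $(K+o(1))\eps^{-1/2}$ for a constant $2.8<K<8.7$. The constant is the product of the entropy constant of functions with bounded second derivative and the value of an explicit concave program. For mixtures of $k$ distributions with irregularity coefficient $\beta$, the number of bits is $\Theta(\min\{\sqrt{k(2+\beta)/\eps},1/\eps\})$, uniformly in all three parameters, even if bounded support is relaxed to bounded monopoly revenue. For pricing queries, one logarithmic factor cannot be removed: learning a regular distribution with failure probability $\delta$ takes $\Theta(\eps^{-5/2}\log\frac1{\eps\delta})$ queries.
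\end{abstract}

\section{Introduction}

Let $F$ be a distribution of nonnegative values, with quantile function $Q(q)=F^{-1}(1-q)$ and sale probability $S(x)=\Pr_{v\sim F}[v\ge x]$. The distribution is \emph{regular} if its revenue curve $R(q)=qQ(q)$ is concave. This condition goes back to Myerson \cite{Mye81} and underlies much of auction theory. Paes Leme, Sivan, Teng and Worah \cite{PSTW23b} asked how many bits are needed to specify such a distribution approximately, and answered the question up to polylogarithmic factors. We determine the answer up to a factor $1+o(1)$.

\paragraph{Describing Regular Distributions}
As in \cite{PSTW23b}, error is measured by the \levy\ distance
\[
\dL(F,G)=\inf\{\eps>0: F(x-\eps)-\eps\le G(x)\le F(x+\eps)+\eps\ \text{ for all }x\}.
\]

\begin{definition}\label{def:H}
The description complexity $H(\cC,\eps)$ of a class $\cC$ is $\log_2$ of the smallest number of distributions such that every member of $\cC$ is within \levy\ distance $\eps$ of one of them.
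\end{definition}

Let $\cR_0$ be the class of regular distributions supported in $[0,1]$. The main theorem of \cite{PSTW23b} says that $H(\cR_0,\eps)$ is $\Omega(\eps^{-1/2})$ and $\tilde O(\eps^{-1/2})$. Our answer involves two quantities. The first has nothing to do with auctions. Let $\cW(T)$ be the set of functions $h$ on $[0,T]$ with $h(0)=h'(0)=0$ and $2$-Lipschitz derivative. Measuring error in the sup norm, put
\begin{equation}\label{eq:kappa}
\kappa=\lim_{\eps\to0}\sqrt\eps\,H(\cW(1),\eps).
\end{equation}
We will see that the limit exists and that $\sqrt2\le\kappa<2.42$. The second quantity measures how strictly regular a distribution is:
\begin{equation}\label{eq:A0}
\cA_0(F)=\int_0^1\sqrt{\frac{-R''(q)}{q\,(1+|Q'(q)|)}}\;dq .
\end{equation}
The derivatives here exist almost everywhere, so no smoothness is assumed.

\begin{theorem}\label{thm:main}
The functional $\cA_0$ has a unique maximizer $F^*$ in $\cR_0$, and as $\eps\to0$,
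\[
H(\cR_0,\eps)=\big(\kappa\,\cA_0(F^*)+o(1)\big)\,\eps^{-1/2},\qquad 2.8<\kappa\,\cA_0(F^*)<8.7 .
\]
\end{theorem}

The distribution $F^*$ is the hardest one to describe. Every neighborhood of $F^*$ has the same leading constant as the whole class, and deleting a neighborhood of $F^*$ makes the constant strictly smaller. We do not have closed forms for $\kappa$ or $\cA_0(F^*)$. The first is the constant in the classical entropy problem of Kolmogorov and Tikhomirov \cite{KT59} for two derivatives. The second is the value of a concave program, given in Section~\ref{sec:hardest}.

\paragraph{Beyond Regular Distributions}
Following \cite{PSTW23b}, call $F$ \emph{$\beta$-irregular} if $qQ(q)+\beta\int_{1/2}^qQ$ is concave on $(0,1)$. We allow every $\beta\ge-1$. Then $\beta=0$ is regularity, $\beta=-1$ is the monotone hazard rate (MHR) condition, and the values in between give the strongly regular distributions of Cole and Roughgarden \cite{CR14}. Throughout the paper we write
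\[
c=2+\beta,\qquad r(q)=-Q'(q),\qquad \rho(q)=q^c\,r(q).
\]
Let $\cR_\beta$ be the class of $\beta$-irregular distributions supported in $[0,1]$, and let
\[
\cA_\beta(F)=\int_0^1\sqrt{\frac{\rho'(q)}{q^c+\rho(q)}}\;dq .
\]
For $\beta=0$ this is \eqref{eq:A0}, so Theorem~\ref{thm:main} is a special case of the following.

\begin{theorem}\label{thm:beta}
For each $\beta\ge-1$, the functional $\cA_\beta$ has a unique maximizer in $\cR_\beta$. Its maximum $A_\beta$ satisfies $2c\le A_\beta^2\le\frac\pi2(\pi c+\ln6)$, and as $\eps\to0$,
\[
H(\cR_\beta,\eps)=(\kappa A_\beta+o(1))\,\eps^{-1/2}.
\]
\end{theorem}

\paragraph{Application: Pricing Query Complexity}
A pricing query \cite{PSTW23a} posts a price $x$ and reveals only whether a fresh value $v\sim F$ satisfies $v\ge x$. The known bounds for learning a regular distribution in this model are $\Omega(\eps^{-5/2})$ \cite{PSTW23a} and $\tilde O(\eps^{-5/2})$ \cite{PSTW23b}. Here the gap is not an artifact of the upper bound alone: exactly one logarithm is needed.

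\begin{theorem}\label{thm:pricing}
Let $\eps$ be smaller than an absolute constant and let $\delta\le1/3$. The number of pricing queries needed to learn a regular distribution on $[0,1]$ within \levy\ distance $\eps$, with probability at least $1-\delta$, is $\Theta(\eps^{-5/2}\log\frac1{\eps\delta})$. The same holds for MHR distributions.
\end{theorem}

\paragraph{Application: Mixture Distributions}
Describing the components one at a time, as in \cite{PSTW23b}, takes $\tilde O(k\eps^{-1/2})$ bits for a mixture of $k$ regular distributions. The true dependence is on $\sqrt k$. We prove this up to constant factors in the whole range of $k$, $\beta$ and $\eps$. We also replace bounded support by a weaker normalization.

\begin{theorem}\label{thm:mixture}
Let $k\ge1$, $\beta\ge-1$ and $\eps\le1/300$. The class of mixtures of $k$ $\beta$-irregular distributions whose monopoly revenue $\sup_x xS(x)$ is at most $1$ has description complexity
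\[
\Theta\Big(\min\Big\{\sqrt{k(2+\beta)/\eps},\ 1/\eps\Big\}\Big),
\]
with absolute implied constants. The same holds for the subclass supported in $[0,1]$.
\end{theorem}

It was observed in \cite{PSTW23b} that approximating an arbitrary distribution can require about $\eps^{-1/2}$ regular components. Theorem~\ref{thm:mixture} gives the right order, since $O(1/\eps)$ point masses always suffice.

\begin{corollary}\label{cor:mixture}
There is a distribution on $[0,1]$ such that every mixture of regular distributions within \levy\ distance $\eps$ of it has $\Omega(1/\eps)$ components.
\end{corollary}

\paragraph{Related Work}
The closest work is \cite{PSTW23b}, from which we take the problem, the irregularity coefficient, and the idea of splitting a distribution by the dyadic size of its quantile and of its density. The lower bound by independent local perturbations comes from \cite{PSTW23a,PSTW23b}. Dai, Lin and Slivkins \cite{DLS26} recently studied the stronger model of interval queries; for pricing queries they list the two bounds quoted above. Mixtures of regular distributions were used in auction design by Sivan and Syrgkanis \cite{SS13}. The reformulation of regularity and its variants as convexity of a transform of $S$ is well known; see Ewerhart \cite{Ewe13} and Schweizer and Szech \cite{SS19}.

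Description complexity is metric entropy in the sense of \cite{KT59}. The order $\eps^{-1/2}$ is due to Bronshtein \cite{Bro76} for Lipschitz convex functions, and it also follows from the work of Birman and Solomjak \cite{BS67}. Those results do not apply directly here, because densities are unbounded and the convexifying transform is singular in the tail. Dryanov \cite{Dry09} and Guntuboyina and Sen \cite{GS13} handle a boundary singularity for convex functions by cutting into pieces with separate error budgets, and we do the same for the tail. The form of Theorem~\ref{thm:main} parallels the limit shape theorems of B\'ar\'any \cite{Bar95} and Vershik \cite{Ver94} for convex lattice polygons, where affine perimeter plays the role of $\cA_0$. We also use the Moreau envelope \cite{Mor65} and the greedy covering argument of Lov\'asz \cite{Lov75}.

\section{Description Complexity of Regular and $\beta$-Irregular Distributions}

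We first fix some tools and give a lower bound that is uniform in $\beta$. Section~\ref{sec:convex} then treats convex functions, Section~\ref{sec:pieces} shows that pieces of small mass are cheap, and Section~\ref{sec:local} combines the two to find the complexity of a small neighborhood of any distribution. Section~\ref{sec:hardest} maximizes over neighborhoods. The letter $C$ denotes absolute constants, and $\log$ has base $2$.

\paragraph{Covers}
Identify a finite measure $G$ on $[0,\infty)$ with its distribution function, and fill in the jumps of its graph. Let $Y_G(u)$ be the height at which this graph meets the line $x+y=u$. Then $Y_G$ is nondecreasing and $1$-Lipschitz, and
\begin{equation}\label{eq:rotate}
\dL(G,G')=\|Y_G-Y_{G'}\|_\infty .
\end{equation}
In the sup norm, a set of diameter at most $2\eps$ lies within $\eps$ of the average of its upper and lower envelopes. For a tight family of distributions, this average is again $Y_F$ for a distribution $F$. All classes in our theorems are tight, so $2^{H(\cC,\eps)}$ is the least number of sets of diameter at most $2\eps$ that cover $\cC$. We use this as the definition of $H$ for classes of finite measures, and for classes of functions under the sup norm.

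Taking closures does not change $H$. Both distances are subadditive under sums of measures or of functions, which gives
\begin{equation}\label{eq:sum}
H\Big(\sum_j\cC_j,\ \sum_j\eps_j\Big)\le\sum_jH(\cC_j,\eps_j).
\end{equation}

\paragraph{Quantile space}
The distributional second derivative of $qQ(q)+\beta\int_{1/2}^qQ$ is $qQ''+cQ'=-q^{1-c}\rho'$. So $F$ is $\beta$-irregular exactly when $Q$ is locally Lipschitz on $(0,1)$ and $\rho$ is nondecreasing. Equivalently, $Q$ is a concave function of
\[
z(q)=\int_q^1s^{-c}\,ds,
\]
and its slope with respect to $z$ is $\rho$. Concavity passes to limits, so $\cR_\beta$ is compact. For $\beta=0$ we have $z=1/q-1$, and hence $1/S$ is convex with values in $[1,\infty]$.

For an interval $J\subset(0,1)$, let $F_J$ be the image of Lebesgue measure on $J$ under $Q_F$. It is the part of $F$ with quantiles in $J$.

\begin{lemma}\label{lem:compare}
Let $F,G$ be $\beta$-irregular, let $J\subset(\eta,1-\eta)$ be an interval, and write $N_q=[q-\eta,q+\eta]$.
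\begin{enumerate}
\item[(i)] If $\dL(F,G)\le\eta$, then $|Q_F(q)-Q_G(q)|\le\eta\sup_{N_q}(1+r_G)$ for all $q\in J$.
\item[(ii)] If $|Q_F(q)-Q_G(q)|\le\eta\inf_{N_q}(1+\min\{r_F,r_G\})$ for all $q\in J$, then $\dL(F_J,G_J)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the definition of $\dL$ gives $Q_G(q+\eta)-\eta\le Q_F(q)\le Q_G(q-\eta)+\eta$, and we integrate $r_G$. In (ii), integrating $r_G$ gives $Q_G(q+\eta)\le Q_F(q)+\eta$ for $q\in J$. Since $F_J(x)$ is the length of $\{q\in J:Q_F(q)\le x\}$, it follows that $F_J(x)\le G_J(x+\eta)+\eta$. The other inequality is symmetric.
\end{proof}

\begin{theorem}\label{thm:bumps}
For $\eps\le1/300$, the class $\cR_\beta$ contains $2^n$ distributions at pairwise distance more than $2\eps$, where $n=\Theta(\min\{\sqrt{c/\eps},1/\eps\})$.
\end{theorem}

\begin{proof}
Let $\phi(t)=t^2(1-t)^2$, so that $|\phi'|\le1/4$ and $|\phi''|\le2$ on $[0,1]$. Given $n$, put $\gamma=\min\{1,c/(4n)\}$. For $b=(b_0,\dots,b_{n-1})\in\{0,1\}^n$ define
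\[
Q_b(q)=1-q+\frac{\gamma}{n}\,b_j\,\phi(nq-j)\qquad\text{for } q\in\Big[\frac jn,\frac{j+1}n\Big].
\]
Then $r$ is Lipschitz, $3/4\le r\le5/4$, and $|r'|\le2\gamma n\le c/2$. Hence $\rho'=q^c(r'+cr/q)\ge0$, and $Q_b$ defines a member of $\cR_\beta$. If $b_j\ne b'_j$, then $Q_b$ and $Q_{b'}$ differ by $\gamma/(16n)$ at the midpoint of cell $j$. By Lemma~\ref{lem:compare}(i), the two distributions are at distance at least $\gamma/(36n)$. Take the largest $n$ with $\gamma/n=\min\{1/n,c/(4n^2)\}>72\eps$. The value $n=1$ qualifies because $c\ge1$ and $\eps\le1/300$.
\end{proof}

\subsection{Describing a convex function}\label{sec:convex}

Let $\cK(L,V)$ be the set of convex functions $g$ on $[0,L]$ with $g(0)=0$ and slopes in $[0,V]$. By rescaling,
\[
H(\cK(L,V),\eps)=m(LV/\eps)
\]
for a single nondecreasing function $m$, which vanishes on $[0,2]$.

\begin{lemma}\label{lem:kappa}
The limit \eqref{eq:kappa} exists, and $\sqrt2\le\kappa\le3\sqrt{13/20}$. Moreover $m(a)=(\kappa+o(1))\sqrt a$ as $a\to\infty$. In particular $m(a)\le C\sqrt a$ for all $a$.
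\end{lemma}

\begin{proof}
Let $\omega(t)=H(\cW(t),1)$. It is finite by compactness, and $H(\cW(T),\eps)=\omega(T/\sqrt\eps)$.

\paragraph{Step 1: the limit exists}
Fix $t\ge3$ and cut $[0,T]$ into pieces of length at most $t$. At the left end of each piece, record the value of $h\in\cW(T)$ within $1/t$ and its slope within $1/t^2$. The preceding record predicts both up to $O(t^2)$, so this costs $O(\log t)$ bits per piece. After subtracting the tangent line, what remains on the piece is a member of $\cW(t)$, which we record within $1-2/t$. The total error is at most $1$, so
\[
\omega(T)\le\lceil T/t\rceil\Big(\omega\big(t/\sqrt{1-2/t}\big)+C\log t\Big).
\]
Divide by $T$ and let $T\to\infty$. Then let $t\to\infty$ along a suitable sequence. This shows $\limsup\omega(T)/T\le\liminf\omega(T)/T$, so $\omega(T)/T$ has a finite limit $\kappa$.

\paragraph{Step 2: passing to convex functions}
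Let $\cE(T)$ be the set of convex functions $e$ on $[0,T]$ with $e(0)=e'(0)=0$ and $1$-Lipschitz derivative. Then $\cE(T)=u^2/4+\frac14\cW(T)$, so $H(\cE(2t),1)=\omega(t)$.

Extend $g\in\cK(L,V)$ to $\R$ with slope $0$ on the left and slope $V$ on the right, and take its Moreau envelope $e_g(u)=\min_x\{g(x)+(u-x)^2/2\}$. We use three standard facts \cite{Mor65}. The envelopes of closed convex functions are exactly the convex functions with $1$-Lipschitz derivative. We have $e_g'(x+p)=p$ exactly when $p$ is a subgradient of $g$ at $x$. Finally, the Legendre transforms satisfy $e_g^*(p)=g^*(p)+p^2/2$.

The Legendre transform preserves sup distance, because $g\le\tilde g+\eta$ is equivalent to $g^*\ge\tilde g^*-\eta$. Therefore $g\mapsto e_g$ is an isometry from $\cK(L,V)$ onto $\{e\in\cE(L+V):e'(L+V)=V\}$. Taking $L=V=t$ gives $m(t^2)\le\omega(t)$. Conversely, each $e\in\cE(2t)$ extends to a member of $\cE(2t+1)$ whose final slope is the integer $V=\lceil e'(2t)\rceil$. There are at most $2t+2$ such integers, and $(2t+1-V)V\le(t+\frac12)^2$. Hence
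\[
m(t^2)\le\omega(t)\le m\big((t+\tfrac12)^2\big)+\log(2t+2),
\]
which gives $m(a)=(\kappa+o(1))\sqrt a$.

\paragraph{Step 3: numerical bounds}
The class $\cK(n,n)$ contains $\binom{2n}n$ piecewise linear functions with integer slopes and breakpoints, at pairwise distance at least $1$. So $m(n^2/\eps)\ge\log\binom{2n}n$ for every $\eps<1/2$, and $\kappa\ge\sqrt2$.

For the upper bound, sample $h\in\cW(T)$ on a grid of spacing $\sqrt{5/2}$. Second differences of the samples are at most $5$ in absolute value. If two consecutive samples are known within $1$, the next is known within $5+3=8$, and three more bits locate it within $1$. Linear interpolation adds an error of at most $5/8$. Thus $\kappa\le3\sqrt{13/8}\big/\sqrt{5/2}=3\sqrt{13/20}$.
\end{proof}

Suppose that $y$ vanishes outside $[0,L]$ and has total variation at most $V$ on $\R$. Then its primitive is a difference of two members of $\cK(L,V)$. By \eqref{eq:sum} and Lemma~\ref{lem:kappa},
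\begin{equation}\label{eq:BV}
\text{the class of all such primitives has }H(\,\cdot\,,\eta)\le C\sqrt{LV/\eta}.
\end{equation}

For the lower bound we will concatenate many convex pieces. Covering numbers need not multiply under products, and a packing argument could lose a constant factor. The next lemma gives a version that does multiply.

\begin{lemma}\label{lem:spread}
Fix $L,V\ge0$. As $\eps\to0$, there is a finite nonempty set $P\subset\cK(L,V)$ such that every set of diameter at most $2\eps$ contains at most a fraction $2^{-(\kappa-o(1))\sqrt{LV/\eps}}$ of $P$.
\end{lemma}

\begin{proof}
We may assume that $a=LV/\eps$ is large. Choose $E\subset\cK(L,V)$ within distance $\eps/a$ of every member of the class, with $\log|E|\le m(2a^2)\le Ca$. Let $\theta$ be the minimum, over nonempty $P\subset E$, of the largest fraction of $P$ contained in a set of diameter at most $2\eps$.

Repeatedly remove such a set from the uncovered part of $E$. This covers $E$ with at most $1+\theta^{-1}\ln|E|\le Ca/\theta$ sets. Enlarging each by $\eps/a$ covers $\cK(L,V)$, so $2^{m(a/(1+1/a))}\le Ca/\theta$. The claim follows from Lemma~\ref{lem:kappa}.
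\end{proof}

\subsection{Describing a piece of small mass}\label{sec:pieces}

Call a $\beta$-irregular distribution \emph{proper} if $\rho>0$ on $(0,1)$. It then has the density $f=S^c/\rho(S)$ in the interior of its support. Replacing $Q$ by $Q+\tau(1-q)$ makes any $\beta$-irregular distribution proper and moves values by at most $\tau$. Since $\tau$ can be arbitrarily small, it is enough to prove upper bounds for proper distributions.

The next lemma is stated for sums of $k$ pieces, for later use with mixtures. Its logarithmic factor does not depend on the accuracy $\eta$, and it is outweighed by the small mass.

\begin{lemma}\label{lem:piece}
Let $0<\sigma\le L$ and $k,s\ge1$, and put $\ell=1+\lceil\log(L/\sigma)\rceil$. Let $\mathcal G$ be the class of measures on $[0,L]$ of mass at most $\sigma$ that have a density $g=\sum_{i=1}^k\alpha_if_i\mathbf 1_{E_i}$ of the following form: $\alpha_i\ge0$, $f_i$ is the density of a proper $\beta$-irregular distribution, and $E_i$ is an interval on which $S_i$ is positive and varies by a factor of at most $2^s$. Then for every $\eta>0$,
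\[
H(\mathcal G,\eta)\le C\ell^2\min\Big\{\sqrt{kcs\,\sigma/\eta},\ \sigma/\eta\Big\}.
\]
\end{lemma}

\begin{proof}
Put $V=4kcs$.

\paragraph{Step 1: a bound that uses only the mass}
If $\sigma\le\eta$, the class has diameter at most $\eta$ and $H=0$. Otherwise, record $\lfloor G(i\eta)/\eta\rfloor$ for $0\le i\le\lceil L/\eta\rceil$. Measures with the same record are within distance $\eta$. A record is a nondecreasing sequence of at most $3L/\eta$ integers in $[0,\sigma/\eta]$, so there are at most $(CL/\sigma)^{\sigma/\eta}$ records. Hence $H\le C\ell\sigma/\eta$. This proves the lemma when $V\ge\sigma/\eta$. From now on assume $V<\sigma/\eta$, so that $V\le\sqrt{V\sigma/\eta}$.

\paragraph{Step 2: the variation at each scale}
Let $G\in\mathcal G$ and $y=Y_G'$. At the point $u=x+G(x)$ we have $y(u)=g(x)/(1+g(x))$. So $0\le y\le1$, $\int y\le\sigma$, and $y$ vanishes outside $[0,2L]$. We claim that for every $\tau\in(0,1]$,
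\begin{equation}\label{eq:variation}
\min\{y,\tau\}\text{ has total variation at most }V\tau\text{ on }\R.
\end{equation}
Let $\theta(t)=\min\{t/(1+t),\tau\}$. This function is concave and nondecreasing with $\theta(0)=0$, so $t\theta'(t)\le\theta(t)\le\tau$. In $\ln f_i=c\ln S_i-\ln\rho_i(S_i)$, the term $-\ln\rho_i(S_i)$ is nondecreasing in $x$. So the total decrease of $\ln f_i$ on the part of $E_i$ inside the support is at most $cs$. Including the final drop to zero, the total decrease of $\theta(\alpha_if_i\mathbf 1_{E_i})$ is at most $\tau(cs+1)$.

For nonnegative $a_i,b_i$, concavity gives
\[
\theta\Big(\sum_ia_i\Big)-\theta\Big(\sum_ib_i\Big)\le\sum_i\big(\theta(a_i)-\theta(b_i)\big)_+ ,
\]
as one sees by lowering $\max\{a_i,b_i\}$ to $b_i$ one index at a time. The total decrease of $\theta(g)$ is therefore at most $k\tau(cs+1)$. Its total variation is twice its total decrease, which proves \eqref{eq:variation}.

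\paragraph{Step 3: layers}
Write $y=y_0+\dots+y_\ell$, where
\[
y_j=\min\{y,2^{-j}\}-\min\{y,2^{-j-1}\}\quad(j<\ell),\qquad y_\ell=\min\{y,2^{-\ell}\}.
\]
By \eqref{eq:variation}, $y_j$ has total variation at most $V2^{-j}$. We describe the primitive of each layer within $\eta/(\ell+1)$. Since $2^{-\ell}\le\sigma/L$, the last layer costs $C\sqrt{V\sigma\ell/\eta}$ bits by \eqref{eq:BV}.

For $j<\ell$, cover $[0,2L]$ by at most $3LV/\sigma$ consecutive cells of length $\sigma2^j/V$. Call a cell \emph{active} if $y_j$ is not identically zero on it. An active cell contains a point where $y>2^{-j-1}$. So either $y\ge2^{-j-2}$ throughout the cell, or $\min\{y,2^{-j}\}$ varies by at least $2^{-j-2}$ in it. There are at most $4V$ cells of the first kind because $\int y\le\sigma$, and at most $4V$ of the second kind by \eqref{eq:variation}. Hence the set of active cells can be specified with $CV\ell$ bits.

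Delete the other cells and close up the gaps. What remains of $y_j$ lives on an interval of length at most $8\sigma2^j$ and has total variation at most $V2^{-j}$. By \eqref{eq:BV}, its primitive costs $C\sqrt{V\sigma\ell/\eta}$ bits. Summing over the layers and using \eqref{eq:rotate} gives
\[
H(\mathcal G,\eta)\le C\ell\big(V\ell+\sqrt{V\sigma\ell/\eta}\big)\le C\ell^2\sqrt{V\sigma/\eta}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:edges}
Let $\sigma\le1/4$, and let $J=[a,b]$ with $0<a\le\sigma$ and $1-\sigma\le b<1$. Then
\[
H\big(\{F-F_J:F\in\cR_\beta\},\eta\big)\le C\sqrt{c\sigma/\eta}\,\log^2(1/\sigma).
\]
\end{corollary}

\begin{proof}
Pass to proper distributions on $[0,2]$. Split $F-F_J$ into the part with quantiles in $(b,1)$, of mass at most $\sigma$, and the parts with quantiles in $[a2^{-j-1},a2^{-j})$ for $j\ge0$, of mass at most $\sigma2^{-j}$. Apply Lemma~\ref{lem:piece} with $k=s=1$ and $L=2$, using accuracy $\eta/2$ for the first part and $\eta2^{-j/2}/8$ for the others. The accuracies sum to less than $\eta$. Part $j$ costs $C(j+\log(1/\sigma))^22^{-j/4}\sqrt{c\sigma/\eta}$ bits, and \eqref{eq:sum} finishes the proof.
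\end{proof}

\subsection{Describing a neighborhood of a distribution}\label{sec:local}

On a short range of quantiles, $Q$ is a concave function of $z$ whose slope changes by $d\rho$ over a length $q^{-c}dq$. An error of $\eps$ in \levy\ distance allows an error of about $\eps(1+r)$ in $Q$. Lemma~\ref{lem:kappa} therefore suggests a cost of $\kappa\sqrt{q^{-c}\,dq\,d\rho/(\eps(1+r))}$ bits, and these costs add up to $\kappa\cA_\beta(F)/\sqrt\eps$. We now prove this. Write $B(F,\tau)=\{G\in\cR_\beta:\dL(F,G)<\tau\}$.

\begin{theorem}\label{thm:local}
Let $F\in\cR_\beta$.
\begin{enumerate}
\item[(a)] For every $\tau>0$, we have $\liminf_{\eps\to0}\sqrt\eps\,H(B(F,\tau),\eps)\ge\kappa\cA_\beta(F)$.
\item[(b)] For every $\xi>0$ there is $\tau>0$ with $\limsup_{\eps\to0}\sqrt\eps\,H(B(F,\tau),\eps)\le\kappa\cA_\beta(F)+\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\rho=\rho_F$. A \emph{grid} is a sequence $q_{-1}<q_0<\dots<q_n<q_{n+1}$ of continuity points of $\rho$ in $(0,1)$. Put $J=[q_0,q_n]$. For $1\le i\le n$, cell $i$ is $[q_{i-1},q_i]$, and we define
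\begin{align*}
L_i&=z(q_{i-1})-z(q_i), & w_i^-&=1+\rho(q_{i-2})\,q_{i+1}^{-c},\\
V_i&=\rho(q_i)-\rho(q_{i-1}), & w_i^+&=1+\rho(q_{i+1})\,q_{i-2}^{-c}.
\end{align*}
If $J$ is fixed and the mesh tends to zero, then for either sign
\begin{equation}\label{eq:riemann}
\sum_{i=1}^n\sqrt{L_iV_i/w_i^{\pm}}\ \longrightarrow\ \int_J\sqrt{\frac{\rho'(q)}{q^c+\rho(q)}}\,dq .
\end{equation}
Indeed, the sum is the integral of the step function that equals $\sqrt{L_iV_i/w_i^\pm}/(q_i-q_{i-1})$ on cell $i$. These step functions converge almost everywhere to the integrand, because the monotone function $\rho$ is differentiable almost everywhere. Their squares have integral at most $q_0^{-c}\rho(q_n)$, so they are uniformly integrable.

\paragraph{Proof of (a)}
Multiplying $Q_F$ by a constant $t<1$ moves $F$ by at most $1-t$ and multiplies $\cA_\beta(F)$ by at least $\sqrt t$. So we may assume that $\sup Q_F<1$.

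Fix a grid. Let $P_i\subset\cK(L_i,V_i)$ be given by Lemma~\ref{lem:spread} at accuracy $\eps w_i^+$. For each choice of functions $g_i\in P_i$, define a distribution $G$ as follows. Put $Q_G=Q_F$ on $[q_n,1)$. For $i=n,\dots,1$ and $q$ in cell $i$, put
\[
Q_G(q)=Q_G(q_i)+\rho(q_i)\,s-g_i(s),\qquad s=z(q)-z(q_i).
\]
On $(0,q_0]$, let $Q_G-Q_F$ be constant.

On cell $i$, the function $\rho_G$ is nondecreasing with values in $[\rho(q_{i-1}),\rho(q_i)]$. Thus $G$ is $\beta$-irregular, and $1+r_G\le w_i^+$ on $[q_{i-2},q_{i+1}]$. Also $|Q_G-Q_F|\le\sum_iL_iV_i\le\rho(q_n)\max_iL_i$. So if the grid is fine enough, every such $G$ belongs to $B(F,\tau)$.

Let $2\eps$ be smaller than every gap of the grid, and let $\mathcal B$ be a set of \levy\ diameter at most $2\eps$. Draw $g_n,\dots,g_1$ independently and uniformly, in this order. Once $g_n,\dots,g_{i+1}$ are fixed, so is $Q_G(q_i)$. By Lemma~\ref{lem:compare}(i), the choices of $g_i$ that can still be completed to a member of $\mathcal B$ form a set of diameter at most $2\eps w_i^+$. Hence
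\[
\Pr[G\in\mathcal B]\le\prod_{i=1}^n2^{-(\kappa-o(1))\sqrt{L_iV_i/(\eps w_i^+)}} .
\]
A cover of $B(F,\tau)$ needs at least the reciprocal number of sets, so the lower limit in (a) is at least $\kappa\sum_i\sqrt{L_iV_i/w_i^+}$. Refine the grid using \eqref{eq:riemann}, and then let $J$ increase to $(0,1)$.

\paragraph{Proof of (b)}
Fix $\zeta,\sigma\in(0,1/4)$, a grid with $q_0\le\sigma$ and $q_n\ge1-\sigma$, and $\nu>0$. As $G\to F$, Lemma~\ref{lem:compare}(i) shows that $Q_G\to Q_F$ pointwise. These functions are concave in $z$, so the one-sided values of $\rho_G$ converge to $\rho$ at the grid points. Thus, for small $\tau$, every $G\in B(F,\tau)$ satisfies
\[
\rho(q_{i-1})-\nu\le\rho_G\le\rho(q_i)+\nu\ \text{ on cell }i,\qquad 1+r_G\ge(1-\zeta)w_i^-\ \text{ on }[q_{i-2},q_{i+1}].
\]
On cell $i$ we can therefore write $Q_G(q)=Q_G(q_i)+(\rho(q_i)+\nu)s-g_i(s)$, with $s$ as above and $g_i\in\cK(L_i,V_i+2\nu)$.

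Record each $Q_G(q_i)$ within $\zeta\eps$, which takes $O(n\log\frac1{\zeta\eps})$ bits in all. Record each $g_i$ within $(1-3\zeta)\eps w_i^-$. If $G$ and $G'$ have the same record, then on cell $i$,
\[
|Q_G-Q_{G'}|\le2\eps(1-2\zeta)w_i^-\le2(1-\zeta)\eps\cdot(1-\zeta)w_i^- .
\]
For small $\eps$, Lemma~\ref{lem:compare}(ii) gives $\dL(G_J,G'_J)\le2(1-\zeta)\eps$. Finally, record $G-G_J$ within $\zeta\eps$ using Corollary~\ref{cor:edges}. By \eqref{eq:sum} and Lemma~\ref{lem:kappa}, the upper limit in (b) is at most
\[
\kappa\sum_{i=1}^n\sqrt{\frac{L_i(V_i+2\nu)}{(1-3\zeta)w_i^-}}+C\sqrt{c\sigma/\zeta}\,\log^2(1/\sigma).
\]
Choose $\zeta$ small, then $\sigma$ small, then a fine grid, and then $\nu$ small. By \eqref{eq:riemann}, this makes the bound at most $\kappa\cA_\beta(F)+\xi$.
\end{proof}

\subsection{The hardest distribution}\label{sec:hardest}

The substitution $p=\ln(1+r)$ turns the maximization of $\cA_\beta$ into a concave program. We have $\rho=q^c(e^p-1)$. By the chain rule for functions of locally bounded variation, $\rho$ is nondecreasing exactly when the measure
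\[
d\mu_p=dp+c\,(1-e^{-p})\,\frac{dq}q
\]
is nonnegative. The absolutely continuous part of $\mu_p$ has density $\rho'/(q^c+\rho)$. The support has length $\int_0^1r$. Therefore
\begin{equation}\label{eq:program}
A_\beta=\sup\bigg\{\int_0^1\sqrt{p'+\frac{c(1-e^{-p})}q}\,dq\ :\ p\ge0,\ \ \mu_p\ge0,\ \ \int_0^1e^p\,dq\le2\bigg\}.
\end{equation}

\begin{lemma}\label{lem:program}
We have $2c\le A_\beta^2\le\frac\pi2(\pi c+\ln6)$, and $\cA_\beta$ has at most one maximizer in $\cR_\beta$.
\end{lemma}

\begin{proof}
The uniform distribution has $\cA_\beta=\sqrt{2c}$. For the upper bound, let $\chi(q)=\sqrt{q(1-q)}$, so that $\int_0^11/\chi=\pi$ and $\int_0^1\chi/q=\pi/2$. Cauchy--Schwarz and integration by parts give
\[
\cA_\beta(F)^2\le\pi\int\chi\,d\mu_p\le\pi\Big(\frac{\pi c}2+\int_{1/2}^1|\chi'|\,p\,dq\Big).
\]
Here we dropped the nonpositive terms coming from $[0,1/2]$. The boundary term at $1$ tends to zero along a sequence, since $e^p$ is integrable. Now use $ap\le a\ln(3a)-a+e^p/3$ with $a=|\chi'|$. We have $\int_{1/2}^1a=1/2$ and $\int_{1/2}^1e^p\le3/2$. With $2q-1=\sin t$, the last integral above is therefore at most
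\[
\int_{1/2}^1a\ln(3a)\,dq=\frac12\int_0^{\pi/2}\sin t\,\ln(3\tan t)\,dt=\frac12\ln6 .
\]

For uniqueness, let $p_1,p_2$ be optimal in \eqref{eq:program}, and let $p$ be their average. The function $1-e^{-p}$ is strictly concave. So $\mu_p\ge(\mu_{p_1}+\mu_{p_2})/2$, and the density of $\mu_p$ is strictly larger wherever $p_1\ne p_2$. Since $e^p$ is convex, $p$ is feasible. Since the square root is increasing and concave, $p$ would have a strictly larger value unless $p_1=p_2$ almost everywhere. Thus the optimal $r$ is unique. It satisfies $\int_0^1r=1$, because multiplying $r$ by a constant larger than $1$ strictly increases the value. So the support is all of $[0,1]$, and $r$ determines the distribution.
\end{proof}

\paragraph{Completing the proof of Theorems~\ref{thm:main} and \ref{thm:beta}}
Given $F$ and $\xi$, take $\tau$ from Theorem~\ref{thm:local}(b). The ball $B(F,\tau)$ contains a ball around each of its members $G$, so part (a) gives $\kappa\cA_\beta(G)\le\kappa\cA_\beta(F)+\xi$. Thus $\cA_\beta$ is upper semicontinuous, and it attains its maximum on the compact set $\cR_\beta$. The maximizer is unique by Lemma~\ref{lem:program}.

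Part (a) at the maximizer gives $\liminf\sqrt\eps\,H(\cR_\beta,\eps)\ge\kappa A_\beta$. For the upper bound, let $\cC\subset\cR_\beta$ be closed and nonempty. Cover it by finitely many of the balls from part (b), with centers in $\cC$. Naming one of these balls takes a number of bits that does not depend on $\eps$. Hence
\[
\limsup_{\eps\to0}\sqrt\eps\,H(\cC,\eps)\le\kappa\max_{F\in\cC}\cA_\beta(F).
\]
Taking $\cC=\cR_\beta$ proves Theorem~\ref{thm:beta}. Taking $\cC$ to be the complement of a neighborhood of the maximizer gives a strictly smaller constant, as claimed in the introduction. For $\beta=0$ we have $2\le A_0<3.57$ and $\sqrt2\le\kappa<2.42$, which gives the numbers in Theorem~\ref{thm:main}. \qed

\section{Pricing Query Complexity of Regular Distributions}

We prove Theorem~\ref{thm:pricing} in two parts. Every MHR distribution is regular, so we give the algorithm for regular distributions and the lower bound for MHR distributions.

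\subsection{Learning from approximate sale probabilities}

The algorithm bisects the price range and uses a midpoint test, as in sandwich algorithms for convex functions \cite{Rot92}. It never estimates a density.

\begin{theorem}\label{thm:oracle}
Let $F\in\cR_0$, and suppose that an oracle returns values $\hat S(x)$ with $|\hat S(x)-S(x)|\le\eps$. Then $O(\eps^{-1/2})$ oracle calls suffice to learn $F$ within \levy\ distance $O(\eps)$.
\end{theorem}

\begin{proof}
Start with the interval $[0,1]$. Given $I=[a,b]$ with length $h$ and midpoint $v$, query $a,v,b$ and put $\hat\Delta=\hat S(a)-\hat S(b)$. Stop if one of the following holds, and otherwise recurse on both halves of $I$.
\begin{enumerate}
\item $h\le\eps$.
\item $\hat\Delta\le4\eps$.
\item $\hat\Delta^2\le\eps\hat S(b)$ and $|\hat S(a)+\hat S(b)-2\hat S(v)|\le5\eps(1+\hat\Delta/h)$.
\end{enumerate}
Output any member of $\cR_0$ that agrees with all the answers within $\eps$. One exists, namely $F$.

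\paragraph{Step 1: correctness}
Let $F$ and $G$ be any two members of $\cR_0$ that agree with the answers. It suffices to show that $S_G(x)\le S_F(x-C\eps)+C\eps$ for every $x$ in a final interval $[a,b]$. If $x-C\eps\le a$, this follows from $S_G(x)\le S_G(a)\le S_F(a)+2\eps$. That covers rule 1. Under rule 2 we have $S_G(x)\le\hat S(b)+5\eps\le S_F(x)+6\eps$.

Suppose that rule 3 applies and $\hat\Delta>4\eps$. Then $\hat S(b)>16\eps$. For $S\in\{S_F,S_G\}$ we get $S(b)\ge\hat S(b)/2$ and $S(a)-S(b)\le2\hat\Delta$. Since $1/S$ is convex, the function $T=2S(b)-S(b)^2/S$ is concave on $I$. Moreover
\[
0\le S-T=\frac{(S-S(b))^2}{S}\le8\eps\quad\text{on }I .
\]
A concave function deviates from its chord by at most twice the deviation at the midpoint. Let $\Gamma$ be the line through $(a,\hat S(a))$ and $(b,\hat S(b))$, with slope $-s=-\hat\Delta/h$. It follows that $|S-\Gamma|\le C_0\eps(1+s)$ on $I$, for an absolute constant $C_0$. If $x-2C_0\eps\ge a$, then
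\[
S_G(x)\le\Gamma(x-2C_0\eps)-2C_0\eps s+C_0\eps(1+s)\le S_F(x-2C_0\eps)+2C_0\eps .
\]

\paragraph{Step 2: which intervals are split}
Let $\Delta=S(a)-S(b)$. If $I$ is split, then $h>\eps$ and $\hat\Delta>4\eps$. So $\Delta>2\eps$, and $\Delta$ is within a factor $2$ of $\hat\Delta$. Since rule 3 fails, at least one of the following holds:
\[
\text{(A)}\ \ \Delta^2>\eps S(b)/8,\qquad\qquad\text{(B)}\ \ |S(a)+S(b)-2S(v)|>\eps(1+\Delta/h)/2 .
\]
Let $x^*$ be the top of the support. On $[0,x^*)$ the density is $f=S^2\cdot(1/S)'$, and the right derivative $(1/S)'$ is nondecreasing. For powers of two $\sigma,\varphi$ with $\eps\le\sigma\le1$ and $\eps<\varphi<4/\eps$, define the \emph{zone}
\[
Z_{\sigma,\varphi}=\{x\in[0,x^*):\ \sigma/2<S(x)\le\sigma,\ \ \varphi\le\sigma^2(1/S)'(x)<2\varphi\}.
\]
Each zone is an interval. On it, $\varphi/4\le f\le2\varphi$. Also $f$ has total variation $O(\varphi)$ there, being a product of two monotone functions.

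Apart from the point $x^*$, the rest of $[0,1]$ is a union of $O(\log\frac1\eps)$ intervals, on each of which $S\le\eps$, or $f\le2\eps$, or $f\ge1/\eps$. None of these contains a split interval, since a split interval has $\Delta>2\eps$ and $h>\eps$. We have partitioned $[0,1]$ into $O(\log^2\frac1\eps)$ intervals, and the recursion has depth $O(\log\frac1\eps)$. So all but $O(\log^3\frac1\eps)$ split intervals lie inside a zone.

\paragraph{Step 3: counting inside the zones}
Let $\mu$ be the mass of $Z_{\sigma,\varphi}$, so $\mu\le\min\{\sigma,2\varphi\}$. The zone contains at most $4\mu/(\varphi h)$ dyadic intervals of length $h$.

Condition (A) forces $\varphi h=\Omega(\sqrt{\eps\sigma})$. Summing over dyadic $h$, the zone contains $O(\mu/\sqrt{\eps\sigma})$ such intervals. For fixed $\sigma$, the masses of the zones add up to at most $\sigma$. So the total for (A) is $O(\sum_\sigma\sqrt{\sigma/\eps})=O(\eps^{-1/2})$.

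Condition (B) forces $f$ to vary by $\Omega(\eps(1+\varphi)/h)$ on $I$. Hence the number of such intervals in the zone is at most
\[
C\sum_h\min\Big\{\frac{\mu}{\varphi h},\ \frac{\varphi h}{\eps(1+\varphi)}\Big\}\le C\sqrt{\frac{\mu}{\eps(1+\varphi)}}\le\frac{C}{\sqrt\eps}\cdot\frac{\sigma^{1/4}\varphi^{1/4}}{\sqrt{1+\varphi}} .
\]
The last fraction has a finite sum over all powers of two $\sigma\le1$ and $\varphi$. So $O(\eps^{-1/2})$ intervals are split in all.
\end{proof}

By Hoeffding's inequality and a union bound over the $O(1/\eps)$ points that can be queried, $O(\eps^{-2}\log\frac1{\eps\delta})$ pricing queries per call simulate the oracle with total failure probability at most $\delta$. We halt if the bound on the number of calls is exceeded. Dividing $\eps$ by a constant gives the upper bound in Theorem~\ref{thm:pricing}.

\subsection{The logarithmic factor is necessary}

The learner has to recover many independent bits without a single mistake. As in computation with noisy queries \cite{FRPU94}, this costs a logarithmic factor.

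\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:pricing}]
Use the family of Theorem~\ref{thm:bumps} with $\beta=-1$. Here $n=\Theta(\eps^{-1/2})$ and $\gamma/n=O(\eps)$. Draw uniformly at random the $M=\Omega(n)$ bits whose cells lie in $[1/4,3/4]$, and set the other bits to zero. Since $Q_b(j/n)=1-j/n$ for all $b$, the sale probability at any price depends on at most one random bit. When it does, it lies in $[1/4,3/4]$, and flipping the bit changes it by $O(\eps)$. The two answer distributions then have Kullback--Leibler divergence at most $C\eps^2$.

An output within distance $\eps$ of the truth determines $b$. Consider a learner that makes at most $N$ queries and errs with probability at most $\delta$. Under this prior we may assume that it is deterministic. Let $\lambda_j$ be the natural log-likelihood ratio of its transcript under $b$, against $b$ with bit $j$ flipped. Then $\sum_j\E\lambda_j\le CN\eps^2$ and $\E e^{-\lambda_j}=1$. Since $|t|\le t+2e^{-t}$, the average $\bar\lambda=\frac1M\sum_j|\lambda_j|$ satisfies
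\[
\E\bar\lambda\le\Lambda:=CN\eps^2/M+2 .
\]
The likelihood of a transcript factors over the bits, so the posterior distribution of $b$ is a product distribution. Its largest atom is
\[
\prod_j\big(1+e^{-|\lambda_j|}\big)^{-1}\le\Big(1+\sum_je^{-|\lambda_j|}\Big)^{-1}\le\big(1+Me^{-\bar\lambda}\big)^{-1}.
\]
By Markov's inequality, $\bar\lambda\le4\Lambda$ with probability at least $3/4$. Writing $x=Me^{-4\Lambda}$, we get $\delta\ge\frac34\cdot\frac x{1+x}$. Since $\delta\le1/3$, this implies $x\le3\delta$, that is, $4\Lambda\ge\ln(M/(3\delta))$. For small $\eps$ we conclude that
\[
N=\Omega\big(M\eps^{-2}\log(M/\delta)\big)=\Omega\Big(\eps^{-5/2}\log\frac1{\eps\delta}\Big).\qedhere
\]
\end{proof}

\section{Mixtures and Unbounded Support}

The saving from $k$ to $\sqrt k$ comes from describing the corresponding pieces of all the components together, using Lemma~\ref{lem:piece}.

\begin{proof}[Proof of Theorem~\ref{thm:mixture}]
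For the upper bound, let $F=\sum_{i=1}^k\alpha_iF_i$. After the perturbation of Section~\ref{sec:pieces}, we may assume that each $F_i$ is proper and that the mixture satisfies $S(x)\le2/x$. For $j\ge0$, let
\[
E_{ij}=\big\{x\ge0:\ 2^j\le\max\{x,\,1/S_i(x)\}<2^{j+1}\big\},
\]
and let $G_j$ be the measure with density $\sum_i\alpha_if_i\mathbf 1_{E_{ij}}$. Then $F=\sum_jG_j$. Each $E_{ij}$ is an interval in $[0,2^{j+1}]$ on which $S_i$ varies by a factor of at most $2^{j+1}$. A point of $E_{ij}$ has $x\ge2^j$ or $S_i(x)\le2^{-j}$. So the mass of $G_j$ is at most $S(2^j)+2^{-j}\le3\cdot2^{-j}$.

Apply Lemma~\ref{lem:piece} to $G_j$ with $\sigma=3\cdot2^{-j}$, $L=2^{j+2}$, $s=j+1$ and $\eta=\eps2^{-j/2}/4$. These accuracies sum to less than $\eps$, and $\ell=O(j+1)$. By \eqref{eq:sum}, the description complexity is at most
\[
C\sum_{j\ge0}(j+1)^{5/2}\,2^{-j/4}\min\big\{\sqrt{kc/\eps},\,1/\eps\big\}=O\Big(\min\big\{\sqrt{kc/\eps},\,1/\eps\big\}\Big).
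\]

For the lower bound, let $k'=\min\{k,\lfloor1/(300\eps)\rfloor\}$, and take the family of Theorem~\ref{thm:bumps} at accuracy $k'\eps$. Divide $[0,1]$ into $k'$ equal intervals. In each, place a rescaled copy of an arbitrary member of the family, with weight $1/k'$. Translating and rescaling values preserves $\beta$-irregularity.

The graph of the mixture consists of the $k'$ chosen graphs, each shrunk by the factor $1/k'$ in both directions. By \eqref{eq:rotate}, different choices give mixtures at distance more than $2\eps$. The description complexity is therefore at least
\[
k'\cdot\Omega\Big(\min\Big\{\sqrt{\frac{c}{k'\eps}},\ \frac1{k'\eps}\Big\}\Big)=\Omega\Big(\min\big\{\sqrt{k'c/\eps},\,1/\eps\big\}\Big).
\]
Either $k'=k$, or $k'=\Omega(1/\eps)$ and this bound is $\Omega(1/\eps)$. Both cases give the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixture}]
We may assume that $\eps\le1/600$. Suppose that every distribution on $[0,1]$ is within $\eps$ of a mixture of $k$ regular distributions. Capping values at $1$ preserves regularity, because $\min\{Q,1\}$ is still concave in $z$. It also does not increase the distance to a distribution on $[0,1]$. So we may take the mixtures to be supported in $[0,1]$.

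By Theorem~\ref{thm:mixture}, all distributions on $[0,1]$ can then be described within $2\eps$ using $O(\sqrt{k/\eps})$ bits. The lower bound of the same theorem, with a large number of components, shows that $\Omega(1/\eps)$ bits are needed. Hence $k=\Omega(1/\eps)$.
\end{proof}

\end{document}
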